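# Exact Projected Energy Correlators on the Celestial Sphere in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Executive Summary

Projected energy correlators weight groups of particles by their energies and record the largest angle within each group. For an event with $M$ particles, the exact methods in the literature cost about $M^N/N!$ operations for the $N$-point correlator, and $M2^M$ for its continuation to non-integer $\nu$. This paper removes the exponential cost at every fixed angle outside a discrete set. That includes wide angles, where a group of particles need not fit in a hemisphere.

**Fundamental Theory:**
- Weighted sums over all subsets of $M$ points on the sphere with angular diameter at most $\theta$ can be evaluated exactly in polynomial time. This holds for each fixed $\theta<180^\circ$ other than $120^\circ, 144^\circ,\dots,180^\circ(1-1/k),\dots$ with $k$ odd.

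**Phenomenology:**
- At these angles the cumulative $N$-point correlator can be computed exactly, with a power of $M$ that does not depend on $N$.
- The $\nu$-point correlator can be computed to $B$ bits in time polynomial in $M$ and $B$, without merging particles or changing the observable.

**Computational Theory:**
- The restriction to a fixed angle is necessary. Under the Exponential Time Hypothesis (ETH), the power of $M$ must diverge in the back-to-back limit, and cannot be $o(1/(\pi-\theta))$.

The exceptional angles remain open. The exponents are large and have not been optimized, and no numerical results are reported.

## 1 Introduction

The Snowmass Theory Frontier Report [1] is a survey with no single theorem to sharpen. It singles out multi-point correlators as a promising class of collider observables, and this paper addresses the cost of evaluating them.

Consider massless particles with unit directions $p$ and energy fractions $z_p$. Write $z_T=\sum_{p\in T}z_p$, and let $\operatorname{diam}S$ be the largest angle in a set $S$. The contribution of one event to the cumulative projected correlator [2,5] is

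$$
\Sigma^{[\nu]}(\theta)=\sum_{\operatorname{diam}S\le\theta}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}\,z_T^{\nu},\qquad \operatorname{Re}\nu>0. \tag{1}
$$

For $\nu=N$ this is the sum of $z_{p_1}\cdots z_{p_N}$ over all $N$-tuples of diameter at most $\theta$.

Chen, Moult, Zhang and Zhu [2] introduced these observables. They have since been used to measure $\alpha_s$ [3] and resummed to NNLL accuracy [4]. Budhraja, Chen and Waalewijn [5] reduced the cost at non-integer $\nu$ from $2^{2M}$ to $M2^M$, and applied their method to data by approximating each jet with at most 16 subjets. Alipour-fard, Budhraja, Thaler and Waalewijn [6] reached $M^2\ln M$ by defining a different observable. The two definitions separate at wide angles, with differences of up to 30% reported in the back-to-back region [7]. I know of no published polynomial algorithm for (1) at general $\nu$.

Define the *conflict graph* $G_\theta$ by joining two particles, $p\sim q$, when their angle exceeds $\theta$. The sets $S$ in (1) are its independent sets. For a graph $H$ with vertex weights $w_p$ in a commutative ring, put

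$$
Z(H)=\sum_{S\text{ independent}}\ \prod_{p\in S}w_p .
$$

Let $\delta=\pi-\theta$. Call $\theta\in(0,\pi)$ *regular* if $\pi/\delta$ is not an odd integer.

**Theorem 1.** *For each regular $\theta$ there is a constant $C$ such that $Z(G_\theta)$ can be computed with $O(M^C)$ ring operations and geometric comparisons. Consequently:*

*(a) $\Sigma^{[N]}(\theta)$ can be computed exactly with $O(N^2M^C)$ arithmetic operations.*

*(b) For fixed $\nu$, $\Sigma^{[\nu]}(\theta)$ can be computed to absolute error $2^{-B}$ in time polynomial in $M$, $B$ and the input length.*

*The exponent $C$ is bounded on compact sets of regular angles.*

Statements about bit complexity assume rational directions, energies, $\cos\theta$, $\operatorname{Re}\nu$ and $\operatorname{Im}\nu$. Among rational values of the usual variable $x_L=(1-\cos\theta)/2\in(0,1)$, Niven's theorem leaves only one exception, $x_L=3/4$.

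**Theorem 2.** *Assume ETH. For no computable $f$ can $\Sigma^{[N]}(\theta)$ be computed, for all events and regular $\theta$, in time $f(\delta)L^{o(1/\delta)}$, where $L$ is the input length plus $N$. The same holds for $B$-bit evaluation at any fixed rational non-integer $\nu>0$, with $L$ the input length plus $B$. Both statements hold for events that conserve momentum.*

The closest geometric work concerns finding one largest set of bounded diameter, in the plane [8] or in space [9], rather than summing over all such sets. The ordering condition in Sec. 2.2 is the slash-free condition of Hell, Huang, Lin and McConnell [10]. Splitting a problem by guessing nearest selected points is in the spirit of Marx and Pilipczuk [11]. Other borrowed tools are credited where they appear.

Section 2 computes $Z(G_\theta)$, Sec. 3 converts it into correlators, and Sec. 4 proves the lower bound.

## 2 Fundamental theory

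The algorithm first makes a bounded number of case distinctions. In each case the conflict graph falls into components that lie along great circles. Each component is then summed with a transfer matrix.

### 2.1 Queries

Let $U$ be a set of vertices with a total order $\prec$, and let $N(b)$ be the set of neighbours of $b$. Classifying independent sets by their largest element in $U$ gives

$$
Z(H)=Z(H-U)+\sum_{b\in U}w_b\,Z\big(H-b-N(b)-\{u\in U:u\succ b\}\big). \tag{2}
$$

Call this a *query*, and call $b$ its *answer*. In the term with answer $b$, no remaining vertex is adjacent to $b$, and every remaining vertex of $U$ precedes $b$. Later deletions preserve both facts.

Queries may depend on earlier answers. A sequence of $Q$ queries produces at most $(M+1)^Q$ terms.

### 2.2 Layered graphs

A graph is *$m$-layered* if its vertices form linearly ordered layers $V_1,\dots,V_m$, edges join only consecutive layers, and no two consecutive layers contain $a<a'$ and $b<b'$ with

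$$
a\sim b',\qquad a'\sim b,\qquad a\not\sim b,\qquad a'\not\sim b'. \tag{3}
$$

This condition is symmetric in the two layers and passes to induced subgraphs.

#### 2.2.1 Cuts

Number the vertices of each layer consecutively. An integer $c$ is a *cut* of a layer: vertices $a\le c$ are on its left, and the others are on its right. A vertex can itself serve as a cut.

Give each vertex $b$ of an adjacent layer the score

$$
\sum_{a\sim b}\kappa(a,c),\qquad \kappa(a,c)=4^{-|a-c-1/2|},
$$

where $a$ runs over the cut layer. Let $\prec_c$ order the adjacent layer by score, with the earlier vertex winning a tie.

**Lemma 1.**

*(i) Suppose $b'\prec_c b$. If $b'>b$, every neighbour $a\le c$ of $b'$ is a neighbour of $b$. If $b'<b$, the same holds for every neighbour $a>c$.*

*(ii) If $b<b'$, $b\prec_c b'$ and $c\le c'$, then $b\prec_{c'}b'$.*

*Proof.* For $b_1<b_2$ put $D(a)=\mathbf 1[a\sim b_2]-\mathbf 1[a\sim b_1]$. Then $b_1\prec_c b_2$ exactly when $\sum_aD(a)\kappa(a,c)>0$. Since (3) is forbidden, all negative values of $D$ precede all positive values.

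If $D(a)=1$ for some $a\le c$, the negative terms lie farther left and total less than $\kappa(a,c)$ in magnitude. Hence $b_1\prec_c b_2$. Likewise, if $D(a)=-1$ for some $a>c$, then $b_2\prec_c b_1$. These two statements give (i).

For (ii), choose $a_0$ with $D\le0$ up to $a_0$ and $D\ge0$ after it. The ratio $\varrho(a)=\kappa(a,c')/\kappa(a,c)$ is nondecreasing in $a$. Therefore

$$
\sum_aD(a)\kappa(a,c')\ge\varrho(a_0)\sum_aD(a)\kappa(a,c)>0 .
$$

This last step is the standard variation-diminishing argument [12]. ∎

**Lemma 2.** *Suppose an induced subgraph of the current graph is $m$-layered, and a cut of one of its layers is given. After $m-1$ queries, this cut extends to all the layers so that no remaining edge of the subgraph joins left to right.*

*Proof.* Given a cut $c$ of one layer, query the next layer in the order $\prec_c$, and cut it at the answer $b$. By Lemma 1(i), an edge joining opposite sides would end at a neighbour of $b$, and those have been deleted. If there is no answer, the layer is now empty and any cut will do. Continue outward in both directions. ∎

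#### 2.2.2 The transfer matrix

**Lemma 3.** *For fixed $m$, $Z$ can be computed for an $m$-layered graph in polynomial time, with $O(M^{m^2})$ ring operations.*

*Proof.* For $m=1$, $Z=\prod_v(1+w_v)$. For $m\ge2$, add an isolated dummy vertex of weight 1 at the start of each of $V_2,\dots,V_m$. Require every independent set to contain the dummies.

Consider tuples $\beta=(\beta_1,\dots,\beta_m)$, where $\beta_1\in\{0,\dots,|V_1|\}$ is a cut and $\beta_j\in V_j$ for $j\ge2$. Let $[\beta]$ consist of $\beta_2,\dots,\beta_m$ and the dummies. Let $A(\beta)$ consist of the vertices $v$ that

- have no neighbour in $[\beta]$, and
- satisfy $v\preceq_{\beta_{j-1}}\beta_j$ if $v\in V_j$ with $j\ge2$.

Call $\beta$ a *barrier* if $[\beta]\subseteq A(\beta)$. The cuts $\beta_j$ divide $A(\beta)$ into a left part $L(\beta)\supseteq[\beta]$ and a right part $R(\beta)$. By Lemma 1(i), no edge joins these parts.

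For each independent set $S$ and each $c$, exactly one barrier satisfies $\beta_1=c$ and $[\beta]\subseteq S\subseteq A(\beta)$. Indeed, $\beta_j$ must be the $\prec_{\beta_{j-1}}$-largest element of $S\cap V_j$. By Lemma 1(ii) and induction on $j$, each $\beta_j$ is nondecreasing in $c$.

Writing $Z(X)$ for the subgraph induced on $X$, the case $c=0$ gives

$$
Z=\sum_{\beta:\,\beta_1=0}\Big(\prod_{v\in[\beta]}w_v\Big)\,Z\big(L(\beta)\setminus[\beta]\big)\,Z\big(R(\beta)\big). \tag{4}
$$

For two barriers, write $\beta\to\beta'$ if

$$
\beta'_1=\beta_1+1,\qquad \beta'_j\ge\beta_j\ \text{ for all }j,\qquad [\beta]\subseteq A(\beta'),\qquad[\beta']\subseteq A(\beta).
$$

In that case $R(\beta')\subseteq R(\beta)$. To see this, take $v\in R(\beta')\cap V_j$, so that $v>\beta'_j\ge\beta_j$. Since $[\beta]\subseteq L(\beta')$, the vertex $v$ has no neighbour in $[\beta]$. If $j\ge2$, the contrapositive of Lemma 1(ii) turns $v\prec_{\beta'_{j-1}}\beta'_j$ into $v\prec_{\beta_{j-1}}\beta'_j$. Also $\beta'_j\preceq_{\beta_{j-1}}\beta_j$, because $\beta'_j\in A(\beta)$. Hence $v\in R(\beta)$.

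Now classify independent sets $T\subseteq R(\beta)$ by the barrier $\beta'$ of $T\cup[\beta]$ at the cut $\beta_1+1$. This barrier satisfies $\beta\to\beta'$. With $Y=[\beta']\setminus[\beta]$, the class of $\beta'$ consists exactly of the independent sets with

$$
Y\subseteq T\subseteq R(\beta)\cap A(\beta').
$$

The vertices of $Y$ are isolated in $A(\beta')$, and $R(\beta)\cap R(\beta')=R(\beta')$. Therefore

$$
Z(R(\beta))=\sum_{\beta\to\beta'}\Big(\prod_{v\in Y}w_v\Big)\,Z\big((R(\beta)\cap L(\beta'))\setminus Y\big)\,Z(R(\beta')). \tag{5}
$$

The middle factor contains at most one vertex of $V_1$. Including or excluding that vertex leaves two problems with $m-1$ layers. The middle factor in (4) also has $m-1$ layers, as does $R(\beta)$ when $\beta_1=|V_1|$.

Evaluate (5) in decreasing order of $\beta_1$. There are $O(M^{2m-1})$ pairs $\beta\to\beta'$, so the operation count obeys $t_m=O(M^{2m-1}t_{m-1})$ with $t_1=O(M)$. Thus $t_m=O(M^{m^2})$. ∎

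### 2.3 The celestial sphere

Fix a regular $\theta$. There is then an even integer $m$ with

$$
(m-1)\delta<\pi<(m+1)\delta .
$$

Let $\gamma$ be a great circle parametrized by arc length, and let $d_j$ be the angle between $\gamma(0)$ and $\gamma(j\theta)$. For $1\le j<m$ we have $d_j=\pi-j\delta$ if $j$ is odd, and $d_j=j\delta$ if $j$ is even. Also $d_m=\pi-|\pi-m\delta|$. Hence

$$
d_1=\theta,\qquad 0<d_j<\theta\quad(2\le j<m),\qquad d_m>\theta. \tag{6}
$$

This is the only place where regularity is used.

#### 2.3.1 Tracks and tubes

A *track* is a sequence of $m$ consecutive points $\gamma(j\theta)$, called its *stations*. Its *tube* is the union of the caps of radius $\rho$ about the stations. Latitude and longitude in a tube are measured with $\gamma$ as the equator.

**Lemma 4.** *For small enough $\rho=\rho(\theta)$, the conflict graph on any tube is $m$-layered. The layers are the caps, with the $j$th cap ordered by $(-1)^j$ times latitude.*

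*Proof.* By (6), the caps are disjoint and edges join only consecutive caps. Suppose (3) occurs, and set $e=a'-a$ and $e'=b'-b$. Since $p\sim q$ means $p\cdot q<\cos\theta$,

$$
e\cdot b<0<e\cdot b',\qquad e'\cdot a<0<e'\cdot a'.
$$

Thus $e$ is orthogonal to a convex combination of $b$ and $b'$. It is also orthogonal to $a+a'$. Consecutive stations are linearly independent, so $e$ is parallel to the polar axis up to an angle $O(\rho)$. The same holds for $e'$.

Since $e\cdot e'>0$, their polar components are nonzero and have the same sign. This contradicts $a<a'$ and $b<b'$, because the two layers are ordered oppositely. ∎

Fix such a $\rho$, small enough that two further conditions hold:

- $d_m>\theta+2\rho$.
- At fixed latitudes, the angle between points of consecutive caps grows at rate at least $1/2$ with their longitude difference.

Next take $\varepsilon\ll\rho$. Below, $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly over events.

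#### 2.3.2 Straightening the edges

Choose a finite set of points that meets every cap of radius $\varepsilon$. For each of these *net points* $x$, query the whole current graph in the order of $x\cdot p$, breaking ties arbitrarily. Unless the graph becomes empty, the answer $a_x$ satisfies

$$
a_x\cdot x\ge p\cdot x,\qquad a_x\cdot p\ge\cos\theta \tag{7}
$$

for every remaining particle $p$.

**Lemma 5.** *After these queries:*

*(i) Any two remaining particles are at angle at most $\theta+2\varepsilon$.*

*(ii) Two edges at a common vertex, drawn as great-circle arcs, make an angle within $o(1)$ of $0$ or $\pi$.*

*Proof.* Given $p$, take a net point $x$ within $\varepsilon$ of it. By (7), $a_x$ is within $2\varepsilon$ of $p$ and within $\theta$ of every remaining particle. This proves (i).

For (ii), let $p\sim q$ and $p\sim q'$. Suppose a net point lies inside the spherical triangle with vertices $p,-q,-q'$. Then $x=\lambda_0p-\lambda_1q-\lambda_2q'$ with positive coefficients, and (7) gives

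$$
0\le(a_x-p)\cdot x=\lambda_0(a_x\cdot p-1)-\lambda_1(a_x-p)\cdot q-\lambda_2(a_x-p)\cdot q'.
$$

The right side is negative, because $a_x\cdot q\ge\cos\theta>p\cdot q$, and likewise for $q'$. So the interior of the triangle contains no net point.

The two sides at $p$ have lengths in $[\delta-2\varepsilon,\delta)$. If the angle between them stayed away from $0$ and $\pi$ as $\varepsilon\to0$, the triangle would contain a cap of fixed radius, and hence a net point. ∎

Lemma 5 has the following consequence for any great circle $\gamma$.

> (∗) Suppose $p$ is within $o(1)$ of $\gamma(j\theta)$, and one neighbour of $p$ is within $o(1)$ of one of the two points $\gamma((j\pm1)\theta)$. Then every neighbour of $p$ is within $o(1)$ of one of these two points.

#### 2.3.3 Separating the components

Edges are now nearly straight at each vertex, but a long path could still drift across the sphere. A second round of queries prevents this.

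Choose a finite family $\mathcal T$ of tracks that approximates every track, station by station, within $\varepsilon$. Apply Lemma 2 to each tube of this family, each of its layers, and each cut at a latitude in $\varepsilon\mathbb Z\cap[-\rho,\rho]$. The number of queries does not depend on $M$. Afterwards the following holds.

> (∗∗) In the subgraph induced on a tube of $\mathcal T$, two vertices in the same layer and the same connected component differ in latitude by at most $\varepsilon$.

**Lemma 6.** *For small enough $\varepsilon$, every component of the remaining graph that contains an edge lies in a tube of $\mathcal T$.*

*Proof.* Take an edge $p_0\sim q_0$. Let $\gamma$ pass through it, with $\gamma(0)=p_0$ and $\gamma(\theta)$ within $2\varepsilon$ of $q_0$.

Let $J$ be the maximal interval of integers containing $0$ and $1$ such that each $\gamma(j\theta)$ with $j\in J$ has a remaining particle within $\rho/2$. Then $|J|\le m$. Otherwise two remaining particles would be at angle at least $d_m-\rho>\theta+2\varepsilon$, contrary to Lemma 5(i).

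Choose $m$ consecutive stations that include those indexed by $J$, and approximate them by a track of $\mathcal T$. Let $H$ be the component of $p_0$ in the subgraph induced on its tube. We show that $H$ is a component of the whole graph.

*Step 1: each layer of $H$ has diameter $O(\varepsilon)$.* Let $a\sim b$ and $a'\sim b'$ be edges of $H$ between layers $j$ and $j+1$. By (∗∗), the latitudes of $a$ and $a'$ agree within $\varepsilon$, as do those of $b$ and $b'$.

Both $\angle(a,b')$ and $\angle(a',b)$ are at most $\theta+2\varepsilon<\angle(a,b)+2\varepsilon$. The longitudes therefore satisfy

$$
\phi_{b'}\le\phi_b+O(\varepsilon),\qquad \phi_{a'}\ge\phi_a-O(\varepsilon).
$$

Exchanging the two edges gives the reverse inequalities. So in each layer, the vertices with a neighbour in the next layer form a set of diameter $O(\varepsilon)$. The same is true of those with a neighbour in the previous layer. If both sets are nonempty, they share a vertex, since $H$ is connected.

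*Step 2: layer $j$ of $H$ lies within $o(1)$ of $\gamma(j\theta)$.* Step 1 gives this for $j=0,1$. Suppose it holds for $j-1$ and $j$, and that layer $j+1$ is occupied. Some vertex of layer $j$ has neighbours in both adjacent layers. By (∗), its neighbour in layer $j+1$ is within $o(1)$ of $\gamma((j+1)\theta)$, since the other possibility lies in a different cap. Step 1 extends this to the whole layer.

The same argument runs toward negative $j$. It takes at most $m$ steps, so the error remains $o(1)$. In particular, all occupied layers are indexed by $J$.

*Step 3: no edge leaves $H$.* Let $p$ be in layer $j$ of $H$, and let $q$ be any remaining neighbour of $p$. By Step 2 and (∗), $q$ is within $o(1)$ of $\gamma(j'\theta)$ for $j'=j+1$ or $j'=j-1$. Maximality of $J$ gives $j'\in J$. So $q$ lies in the tube, and hence in $H$. ∎

#### 2.3.4 The algorithm

Fix $\varepsilon$ as in Lemma 6. The two rounds use a number $Q(\theta)$ of queries, and express $Z(G_\theta)$ as a weighted sum of at most $(M+1)^Q$ terms.

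Each term factorizes over connected components. An isolated vertex contributes $1+w_p$. Any other component lies in a tube, found by trying the members of $\mathcal T$, and is summed by Lemmas 4 and 3. This proves the first statement of Theorem 1.

When $\cos\theta$ is rational, the net points and the frames defining $\mathcal T$ can be chosen rational. All geometric tests then involve algebraic numbers of bounded degree and take polynomial time.

On a compact set of regular angles, $m$ takes finitely many values and the margins in (6) are uniform. The same $\rho$ and $\varepsilon$ then work throughout, so $C$ is bounded there.

## 3 Phenomenology

All the correlators follow from one generating function. With weights $w_p=e^{tz_p}-1$,

$$
F(t):=Z(G_\theta)=\sum_{\operatorname{diam}S\le\theta}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}e^{tz_T}. \tag{8}
$$

### 3.1 Integer correlators

Comparing (8) with (1) gives $\Sigma^{[N]}=F^{(N)}(0)$. Run the algorithm over power series in $t$, truncated after $t^N$. Each ring operation costs $O(N^2)$, which proves Theorem 1(a).

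The cumulative correlator jumps only at the pairwise angles of the event. Its entire unbinned distribution on a closed interval of regular angles is therefore also computable with polynomially many operations.

### 3.2 Non-integer correlators

We approximate $x^\nu$ by a short sum of exponentials, as in Beylkin and Monzón [13]. Put $r=\lfloor\operatorname{Re}\nu\rfloor+1$ and $\sigma=r-\nu$, so that $\operatorname{Re}\sigma>0$. For $0<x\le1$ and $0<h\le1$, Poisson summation gives

$$
h\sum_{j\in\mathbb Z}e^{\sigma jh}\,x^r\exp(-xe^{jh})=x^\nu\sum_{l\in\mathbb Z}\Gamma\!\left(\sigma-\frac{2\pi il}{h}\right)x^{2\pi il/h}. \tag{9}
$$

By Stirling's formula, the terms with $l\ne0$ total $O(e^{-1/h})$.

Restrict the left side to $|j|h\le U$. The lower tail is $O(e^{-U\operatorname{Re}\sigma})$. The upper tail is $O(e^{-U\operatorname{Re}\nu})$, since $x^re^{-xt}\le r!\,t^{-r}$. These bounds are uniform in $x$, and both sides vanish at $x=0$.

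The sum (1) has at most $3^M$ terms. With $\mu=\min(\operatorname{Re}\sigma,\operatorname{Re}\nu)$, we obtain

$$
\Sigma^{[\nu]}=\frac{h}{\Gamma(\sigma)}\sum_{|j|h\le U}e^{\sigma jh}F^{(r)}(-e^{jh})+O\!\left(3^M\big(e^{-1/h}+e^{-\mu U}\big)\right). \tag{10}
$$

Taking $1/h$ and $U$ to be large enough multiples of $M+B$ gives error below $2^{-B-1}$. This requires $O((M+B)^2)$ evaluations of $F^{(r)}$, each done with series truncated at order $r$.

At negative $t$, the Taylor coefficients of the weights have modulus at most 1. The polynomial $Z$ has at most $2^M$ monomials, and the prefactors in (10) are $2^{O(M+B)}$. It therefore suffices to round the weights and prefactors to $O(M+B)$ bits and then compute exactly. Intermediate values are sums of distinct monomials of $Z$, so their bit lengths stay polynomial. This proves Theorem 1(b).

### 3.3 An illustration for jets

The large exponent above comes mainly from the queries. Inside a narrow jet they can be replaced by the lens construction of Clark, Colbourn and Johnson [8]. Use the flat rapidity–azimuth metric, and assume distinct pairwise distances.

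Fix the farthest pair of $S$, and place it at $(0,0)$ and $(d,0)$. The other particles of $S$ lie in the lens of points within $d$ of both. Each half of this lens has diameter $d$ [8], so conflicts occur only between the halves.

An upper particle $a$ conflicts with a lower particle $b$ exactly when

$$
y_b<g_a(x_b),\qquad g_a(x)=y_a-\sqrt{d^2-(x-x_a)^2}.
$$

For $x_a\le x_{a'}$, convexity makes $g_a-g_{a'}$ nondecreasing. Ordering the upper half by increasing $x$ and the lower half by decreasing $x$ therefore excludes (3). Lemma 3 with $m=2$, applied to every pair, gives the whole distribution in $O(M^6)$ ring operations.

## 4 Computational theory

This section proves Theorem 2 by reduction from *Grid Tiling with $\le$*. The input is a collection of nonempty sets $S_{ij}\subseteq\{1,\dots,n\}^2$ for $1\le i,j\le k$. The question is whether there are $(a_{ij},b_{ij})\in S_{ij}$ with

$$
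a_{ij}\le a_{i+1,j},\qquad b_{ij}\le b_{i,j+1}.
$$

Under ETH this problem has no $f(k)n^{o(k)}$ algorithm for any computable $f$ (see [14] and [15, Theorem 14.30]). Encoding the inequalities as small displacements follows those references. On the sphere we also need bent connections, to keep the angle independent of $n$.

### 4.1 Back-to-back events

Choose $\theta$ with rational cosine and $\delta\in[c_0/k,2c_0/k]$, where $c_0$ is a small absolute constant. Such an angle is regular.

Draw red and blue points in a patch of size $O(c_0)$ around the north pole. A red point $x$ represents a particle in direction $x$, and a blue point $x$ represents one in direction $-x$. Two particles then conflict exactly when their points have different colours and are less than $\delta$ apart.

First lay out a framework in the plane, in units of $\delta$.

- Put a red *node* at each point $(3.6i,3.6j)$.
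- Connect horizontal neighbours by a translate of the path
$$(0,0),\ (1,0),\ (1.8,0.6),\ (2.6,0),\ (3.6,0),$$
with alternating colours.
- Connect vertical neighbours by the same path with the coordinates exchanged.

Consecutive points of a path are at distance 1. All other red–blue pairs are at distance more than 1.8.

Transfer the nodes to the sphere by the exponential map. At each node choose an orthonormal frame close to the coordinate directions, and place the adjacent blue points at distance exactly $\delta$ along its axes. Place the middle point of each path at distance exactly $\delta$ from its two blue neighbours, near its planar position. For small $c_0$, all other red–blue distances exceed $1.5\delta$, and every bend stays close to its planar value.

Now replace each framework point by a cluster of points, displaced from it by tangent vectors $\tau v$.

- At node $(i,j)$, use one vector $v=(a,b)$, in the node's frame, for each $(a,b)\in S_{ij}$.
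- At an interior point of a path, let $u_{\rm in}$ and $u_{\rm out}$ be the incoming and outgoing unit tangents, with the path oriented toward increasing index. For each value $a\in\{1,\dots,n\}$, use the vector with
$$v\cdot u_{\rm in}=a+\tfrac14,\qquad v\cdot u_{\rm out}=a-\tfrac14 .$$
The path bends there, so this vector exists and has length $O(n)$.

Take points of consecutive clusters carrying values $a$ and $a'$, where a node carries the coordinate along the path. By the first variation of length, their distance is

$$
\delta+\tau(a'-a+\eta)+O(\tau^2n^2/\delta),\qquad \eta\in\{\tfrac14,\tfrac12\}.
$$

Take $\tau$ to be a small constant times $\delta/n^2$. The two points then conflict exactly when $a>a'$. Rounding them to rational unit vectors within $\tau/100$ preserves this.

There are $K=O(k^2)$ clusters and $M=O(k^2n^2)$ particles. An independent set meeting every cluster exists exactly when the tiling instance has a solution.

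### 4.2 Reading off the answer

Give these particles unit energy. For each subset $I$ of the clusters, form an event from their particles and four spectators in rational directions near $(\pm1,\pm1,\pm1)/\sqrt3$, taking an even number of minus signs. The spectators conflict with nothing. Their positive energies can be chosen to total $X=8^M$ and to balance the momentum.

Let $\widehat\Sigma_I$ be the correlator of this event with energies in place of energy fractions. It differs from (1) by a known factor. Summing over subsets of the spectators gives

$$
\widehat\Sigma_I=\sum_S\Delta^{|S|}X^\nu ,
$$

where $S$ runs over the independent sets in the clusters of $I$, and $\Delta$ is the unit forward difference in $X$. Inclusion–exclusion now gives

$$
\sum_I(-1)^{K-|I|}\,\widehat\Sigma_I=\sum_{s\ge K}n_s\,\Delta^sX^\nu, \tag{11}
$$

where $n_s$ counts the independent sets of size $s$ that meet every cluster. If the instance has no solution, (11) vanishes. Otherwise $n_K\ge1$.

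For $\nu=N=K$, the right side of (11) equals $K!\,n_K$, which decides the instance.

For fixed non-integer $\nu>0$, the mean value theorem gives

$$
\Delta^sX^\nu=\nu(\nu-1)\cdots(\nu-s+1)\,\xi^{\nu-s}\qquad\text{for some }\xi\in[X,X+s].
$$

Since $\sum_sn_s\le2^M$, the terms with $s>K$ total at most $O(M2^M/X)$ times the magnitude of $\Delta^KX^\nu$. For large $M$ they cannot cancel the term $s=K$. A solvable instance therefore gives a value of modulus at least $2^{-O(M^2)}$, and $B=O(M^2)$ bits decide the instance.

In both cases the reduction uses $2^{O(k^2)}$ evaluations with $L=\operatorname{poly}(k,n)$ and $1/\delta=\Theta(k)$. An $f(\delta)L^{o(1/\delta)}$ algorithm would thus solve Grid Tiling with $\le$ in time $f'(k)n^{o(k)}$. This proves Theorem 2. ∎

## 5 Conclusion

At every fixed regular angle, the original projected energy correlator can be evaluated in time polynomial in the multiplicity. The exponent does not depend on $N$, and the result extends to non-integer $\nu$. Under ETH no single exponent works for all angles, because of the back-to-back limit.

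Two questions remain. At $\theta=\pi(1-1/k)$ with $k$ odd, a track closes into an odd cycle and Lemma 3 no longer applies, so the complexity there is not settled. The exponent supplied by Sec. 2 is also far above the lower bound of Sec. 4, and would have to be reduced substantially for use on wide-angle data.
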